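\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\bD{\overline{\mathcal{D}}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}

\title{Non-uniqueness of weak solutions to a cross-diffusion system on a moving domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional cross-diffusion model for Physical Vapor Deposition of Bakhta and Ehrlacher, who proved that global weak solutions exist and left their uniqueness open. We show that uniqueness, which holds for two species, fails for every larger number of species. In our examples all diffusion coefficients are positive, the initial volume fractions are bounded away from zero, and the external fluxes may vanish. With four species or more, uniqueness fails for an initial condition with a single jump, for an open set of coefficients and states, and for all fluxes. We also extend the existence theorem to all measurable initial conditions and solve the flux optimization problem without assuming uniqueness.
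\end{abstract}

\section*{Introduction}

This article concerns the well-posedness of a model for Physical Vapor Deposition (PVD) proposed by Bakhta and Ehrlacher~\cite{BE}. A solid film made of $n+1$ species grows by absorbing prescribed gas fluxes at its surface, while atoms exchange their positions in the bulk. At time $t$ the film fills an interval $(0,e(t))$. The volume fractions $u_0,\dots,u_n$ are non-negative, add up to one, and solve
\begin{equation}\label{eq:sys}
\partial_t u_i=\partial_x\Big(\sum_{j\ne i}K_{ij}(u_j\partial_xu_i-u_i\partial_xu_j)\Big),\qquad K_{ij}=K_{ji}>0 .
\end{equation}
The main theorem of~\cite{BE} provides a global weak solution for a class of systems containing~\eqref{eq:sys}, by the boundedness by entropy method~\cite{BDPS,J}. Uniqueness was left open there, on fixed as well as on moving domains. It was taken as a hypothesis, called (C1), in order to optimize the fluxes.

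\medskip
The later results on this question that we know of are positive and conditional. When the $K_{ij}$ are close to each other, well-posedness on a fixed domain was obtained for regular data by Berendsen, Burger, Ehrlacher and Pietschmann~\cite{BBEP}, and for bounded data by Seis and Winkler~\cite{SW}. For arbitrary positive coefficients, weak-strong uniqueness is due to Hopf and Burger~\cite{HB} (see also~\cite{GHJ} and Remark~\ref{rem:GHJ}), and partial regularity to Braukhoff, Raithel and Zamponi~\cite{BRZ}. Bothe~\cite{B1,B2} recently constructed global strong solutions, from regular data, for the ternary Maxwell--Stefan system and for a related Darken class. On the negative side, specially designed parabolic systems can develop singularities~\cite{SJ}, and non-uniqueness has been found for degenerate cross-diffusion systems with external drifts~\cite{CJSY,EP}. System~\eqref{eq:sys} is uniformly parabolic and has no drift.

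\medskip
We prove that uniqueness cannot be added to the theorem of~\cite{BE}: it holds for all positive coefficients and all admissible data if and only if $n=1$. For $n\ge2$ we use a stack of layers accumulating at the substrate, in which each group of layers switches the next, larger one on or off. For $n\ge3$ we give a second example, made of two homogeneous layers and stable under perturbation, which rests on two self-similar profiles with the same end states.

Several ideas are borrowed. The trace and determinant variables of Section~\ref{sec:three}, their roots and the associated entropies are the counterparts for~\eqref{eq:sys} of those in~\cite{B1}. Passing a signal across scales by means of a circuit is in the spirit of Tao~\cite{Tao}. Deducing non-uniqueness from several self-similar profiles is the strategy of Jia and \v{S}ver\'ak~\cite{JS} for the Navier--Stokes equations, for which localization to a bounded domain was carried out in~\cite{ABC}.

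Section~\ref{sec:fixed} collects the structure of~\eqref{eq:sys}. The moving-domain model and our results are presented in Section~\ref{sec:moving}, and the proofs are given in Section~\ref{sec:proofs}.

\section{Structure of the cross-diffusion system}\label{sec:fixed}

\subsection{Presentation of the model}

Let $\cD=\{u\in(0,\infty)^{n+1}:\sum_iu_i=1\}$. A vector is called \emph{tangent} if its components add up to zero. With
\[
(A(u)z)_i=\sum_{j}K_{ij}(u_jz_i-u_iz_j),
\]
system~\eqref{eq:sys} reads $\partial_tu=\partial_x(A(u)\partial_xu)$. We call $A(u)\partial_xu$ the flux. The diagonal entries $K_{ii}$ do not affect $A$ and may be chosen freely. For any such choice, the flux of species $i$ is
\begin{equation}\label{eq:flux}
F_i=a_i\,\partial_xu_i-u_i\,\partial_xa_i,\qquad a_i=\sum_jK_{ij}u_j,
\end{equation}
which equals $a_i^2\,\partial_x(u_i/a_i)$ when $a_i>0$.

\subsection{Entropy structure}

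Let $h_0(u)=\sum_iu_i\log u_i$. In the variables $(u_1,\dots,u_n)$, the map $Dh_0$ is a diffeomorphism from $\cD$ onto $\R^n$, the mobility $M=A(D^2h_0)^{-1}$ is symmetric and bounded, and $D^2h_0\,A$ is uniformly positive definite~\cite{BE}. We also need an entropy which is smooth up to the boundary of $\cD$, a device due to~\cite{BRZ}.

\begin{lem}\label{lem:h}
For $\sigma>0$ small, the function $h(u)=\sum_i(u_i+\sigma)\log(u_i+\sigma)$ satisfies $z\cdot D^2h(u)A(u)z\ge c|z|^2$ for all $u\in\bD$ and all tangent $z$. The constants $\sigma,c>0$ are locally uniform in $K$.
\end{lem}

We write $h(u|\bar u)=h(u)-h(\bar u)-Dh(\bar u)\cdot(u-\bar u)$, which is comparable to $|u-\bar u|^2$, and similarly for $h_0$.

\section{Non-zero fluxes and moving domain}\label{sec:moving}

\subsection{Presentation of the model}

Given $e_0>0$ and fluxes $\Phi=(\phi_0,\dots,\phi_n)\in L^\infty_{\rm loc}(\R_+;\R_+^{n+1})$, the thickness is $e(t)=e_0+\int_0^t\sum_i\phi_i$. The problem is
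\begin{equation}\label{eq:P}
\left\{\begin{array}{ll}
\partial_tu=\partial_x(A(u)\partial_xu),&0<x<e(t),\\
A(u)\partial_xu=0,&x=0,\\
A(u)\partial_xu+e'u=\Phi,&x=e(t),\\
u(0,\cdot)=u^0 .
\end{array}\right.
\end{equation}
As in~\cite{BE}, we set $v(t,y)=u(t,e(t)y)$. We call $u$ a \emph{weak solution} if $v$ takes its values in $\bD$, belongs to $L^2_{\rm loc}(\R_+;H^1(0,1))\cap H^1_{\rm loc}(\R_+;H^1(0,1)')$, attains the initial condition, and satisfies for almost every $t$ and all $\psi\in H^1(0,1)^{n+1}$
\begin{equation}\label{eq:weak}
\langle\partial_tv,\psi\rangle+\frac1{e^2}\int_0^1A(v)\partial_yv\cdot\partial_y\psi+\frac{e'}e\int_0^1(v\cdot\psi+yv\cdot\partial_y\psi)=\frac1e\,\Phi\cdot\psi(1).
\end{equation}
For the matrix $A$ above, the main theorem of~\cite{BE} is the following.

\begin{theorem}[Theorem 2 of~\cite{BE}]\label{th:BE}
If $u^0$ is measurable with values in a compact subset of $\cD$, then~\eqref{eq:P} has a global weak solution.
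\end{theorem}

The regularity of a weak solution allows the test function $e\,DH(v)$ for any $H\in C^2(\bD)$. Write $\Phi=e'f$ with $f(t)\in\bD$. Then
\begin{equation}\label{eq:chain}
\frac d{dt}\int_0^{e}H(u)+\int_0^e\partial_xu\cdot D^2H(u)A(u)\partial_xu=e'\big[H(u)+DH(u)\cdot(f-u)\big]_{x=e},
\end{equation}
and the right-hand side is at most $e'H(f)$ if $H$ is convex. The chain rule applies in the same way with a cut-off function in $x$.

\subsection{Theoretical results}

\subsubsection{Existence and compactness}

\begin{theorem}\label{th:comp}
Problem~\eqref{eq:P} has a global weak solution for every measurable $u^0:(0,e_0)\to\bD$. Moreover, let $u^m$ be any weak solutions with data $u^{0,m}\to u^0$ in $L^2$ and $\Phi^m\rightharpoonup\Phi$ weakly-$*$ in $L^\infty_{\rm loc}$. Along a subsequence, $v^m\to v$ in $L^2_{\rm loc}(\R_+;L^2)$ and $v^m(t)\rightharpoonup v(t)$ in $L^2$ for every $t$, where $v$ corresponds to a weak solution with data $(u^0,\Phi)$.
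\end{theorem}

This is a mild extension of Theorem~\ref{th:BE}. We use it to produce the solutions below.

\subsubsection{Non-uniqueness}

\begin{theorem}\label{th:three}
If $n=1$, weak solutions of~\eqref{eq:P} are unique. If $n\ge2$, there exist coefficients $K_{ij}>0$, a compact convex set $Q\subset\cD$ and a piecewise smooth function $u^0:(0,\infty)\to Q$, with $u^0(2x)=u^0(x)$, such that the following holds. For every $e_0>0$ and every $\Phi$ with values in the cone $\R_+Q$, problem~\eqref{eq:P} has two weak solutions which differ on every time interval $(0,T)$.
\end{theorem}

The choice $\Phi=0$ is allowed. Hence (C1) is false in general, and uniqueness also fails with no-flux conditions on a fixed interval, or on a cylinder in any dimension. The initial condition has infinitely many jumps. With one more species, one jump is enough.

\begin{theorem}\label{th:four}
Let $n\ge3$. There is a non-empty open set of triples $(K,u_-,u_+)$, with $K_{ij}>0$ and $u_\pm\in\cD$, such that the following holds. For all $0<x_0<e_0$ and all $\Phi$, problem~\eqref{eq:P} with
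\[
u^0=u_-\ \text{ on }(0,x_0),\qquad u^0=u_+\ \text{ on }(x_0,e_0)
\]
has two weak solutions which differ on every time interval $(0,T)$.
\end{theorem}

\begin{remark}\label{rem:GHJ}
The preprint~\cite{GHJ} states weak-strong uniqueness when one solution has its gradient in $L^2(0,T;L^p)$ with $p>d$. For $d=1$ and $p=2$ this would cover all weak solutions, so our theorems contradict the statement in that form. The Gagliardo--Nirenberg step on which it rests produces the power $2p/(p-d)$ of the $L^p$ norm of the gradient, and not the power $2$. For $d=1$ and $p=2$ the argument therefore requires $\partial_xu\in L^4(0,T;L^2)$. The self-similar functions behind Theorem~\ref{th:four} just miss this condition, since they satisfy $\|\partial_xu\|_{L^2(\R)}^4=C/t$.
\end{remark}

\subsubsection{Optimization of the fluxes}

Fix $T,F,e_{\rm opt}>0$ and $v_{\rm opt}\in L^2(0,1)^{n+1}$. Since the fluxes do not determine the solution, the problem of~\cite{BE} has to be posed on pairs. It then needs no further hypothesis.

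\begin{prop}\label{prop:opt}
The cost $|e(T)-e_{\rm opt}|^2+\|v(T)-v_{\rm opt}\|_{L^2}^2$ attains its minimum over the pairs $(\Phi,u)$ such that $\Phi\ge0$, $\|\Phi\|_{L^\infty}\le F$ and $u$ is a weak solution of~\eqref{eq:P}.
\end{prop}

\section{Proofs}\label{sec:proofs}

Primes on functions of space denote spatial derivatives. The notation of Sections~\ref{sec:three} and~\ref{sec:four} is local to each of them.

\subsection{Proof of Lemma~\ref{lem:h}}

Let $y=u+\sigma\mathbf 1$ and $K_*=\min_{i\ne j}K_{ij}$. Since $\sum z_i=0$ and $\sum y_i\ge1$,
\[
\sum_i\frac{z_i(A(y)z)_i}{y_i}=\frac12\sum_{i\ne j}K_{ij}y_iy_j\Big(\frac{z_i}{y_i}-\frac{z_j}{y_j}\Big)^2\ge K_*\sum_i\frac{z_i^2}{y_i}.
\]
Now $A(u)=A(y)-\sigma A(\mathbf 1)$ and $\sigma\le y_i\le2$. The second term thus contributes at most $C\sqrt\sigma\sum_iz_i^2/y_i$, which is absorbed for $\sigma$ small.

\subsection{Proofs of Theorem~\ref{th:comp} and Proposition~\ref{prop:opt}}

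By~\eqref{eq:chain} with $H=h$, the sequence $v^m$ is bounded in $L^2(0,T;H^1)$. By~\eqref{eq:weak}, $\partial_tv^m$ is bounded in $L^2(0,T;(H^1)')$. The Aubin--Lions lemma and equicontinuity in $(H^1)'$ give the stated convergences. The thicknesses converge uniformly, and $A(v^m)$ converges boundedly and, along a subsequence, almost everywhere. We can therefore pass to the limit in~\eqref{eq:weak}. Existence follows by applying Theorem~\ref{th:BE} to $(1-\frac1m)u^0+\frac1{m(n+1)}\mathbf 1$. Proposition~\ref{prop:opt} follows from the same compactness, because the cost is weakly lower semicontinuous in $v(T)$.

\subsection{Proof of Theorem~\ref{th:three}}\label{sec:three}

For $n=1$ the equation is the heat equation. The difference $d$ of two solutions satisfies
\[
\tfrac12\tfrac d{dt}\textstyle\int_0^e|d|^2=-K_{01}\int_0^e|d'|^2-\tfrac12e'|d(t,e)|^2\le0 .
\]
A solution for $n=2$ gives one for any larger $n$: split one species into equal parts, each of which has the same coefficients with the other two species. So we assume that $n=2$.

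\subsubsection{Step 1: Spectral variables}

Let $\delta=10^{-5}$, let $L$ be large, and put $\Lambda=\exp(L)$. We choose
\[
r_0:=K_{12}=\delta/2,\qquad r_1:=K_{02}=2,\qquad r_2:=K_{01}=2\Lambda ,
\]
and define $S,\Pi$, which are affine in $u$, and $\mu\le\nu$ by
\[
P(\lambda):=\sum_iu_i\prod_{j\ne i}(\lambda-r_j)=\lambda^2-S\lambda+\Pi=(\lambda-\mu)(\lambda-\nu).
\]
As $P(r_i)=u_i\prod_{j\ne i}(r_i-r_j)$, the map $u\mapsto(\mu,\nu)$ is a bijection from $\bD$ onto $[r_0,r_1]\times[r_1,r_2]$, and $\cD$ corresponds to the open rectangle. With a suitable diagonal of $K$ we have $a_i=S-r_i$. By~\eqref{eq:flux}, the flux of $P(\lambda)$ is
\begin{equation}\label{eq:Pflux}
(S-\lambda)P(\lambda)'-P(\lambda)S'=S\Pi'-\Pi S'-\lambda\Pi'
\end{equation}
for $\lambda=r_0,r_1,r_2$. It is so for all $\lambda$, because both that flux and the right-hand side are affine in $\lambda$. Hence
\begin{equation}\label{eq:SPi}
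\partial_tS=\Pi'',\qquad\partial_t\Pi=(\nu^2\mu'+\mu^2\nu')' .
\end{equation}

Let $Q=\{\delta\le\mu\le1,\ \Lambda^{2/5}\le\nu\le\Lambda\}\subset\cD$. This set is defined by four affine inequalities $\pm P(\lambda)\le0$, and we claim that it is invariant. Let $P$ denote one of these four functions. Its flux is $aP'-Pa'$ with $a=S-\lambda$. Where $P=0$, the number $a$ is the other root, so $a>0$ when $|P|\le\eps$ and $\eps$ is small. Let $H_\eps$ be a smooth convex approximation of the positive part, vanishing on $\R_-$, with $0\le H_\eps''\le\frac2\eps\mathbf 1_{(0,\eps)}$. Apply~\eqref{eq:chain} to $H_\eps(P)$. Since $f$ may be taken in $Q$, we get
\[
\frac d{dt}\int H_\eps(P)\le2\int_{\{0<P<\eps\}}|a'||P'| ,
\]
and the right-hand side tends to $0$ in $L^1_{\rm loc}(\R_+)$. So every weak solution starting in $Q$ stays in $Q$.

On $Q$ the roots are smooth functions of $u$. The functions $H_1=\log\nu+\frac\mu{2\nu}$ and $H_2=\frac12\nu\mu^2-\frac16\mu^3$ satisfy $dH_1=\frac{dS}\nu-\frac{d\Pi}{2\nu^2}$ and $dH_2=\mu\,d\Pi-\frac{\mu^2}2dS$. The chain rule and~\eqref{eq:SPi} give, with $g=\mu(1-\frac\mu{2\nu})\in[0,1]$,
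\begin{align}
\partial_tH_1&=\Big(\frac{\mu'}2+g\frac{\nu'}\nu\Big)'+\mu\Big(1-\frac\mu\nu\Big)\Big(\frac{\nu'}\nu\Big)^2,\label{eq:H1}\\
\partial_tH_2&=\Big(\big(\mu\nu^2-\tfrac12\mu^2\nu\big)\mu'+\tfrac12\mu^3\nu'\Big)'-\nu(\nu-\mu)\mu'^2.\label{eq:H2}
\end{align}

\subsubsection{Step 2: The initial condition}

The following picture guides the construction. The root $\mu$ behaves like a voltage in a line with capacity $\nu$ and conductance $\nu^2$. A layer in which $\nu\ll\Lambda^{1/2}$ insulates. It is eroded from each side at a speed proportional to the voltage on that side.

Put $\kappa=10^4$, $k=10^{-3}$ and $b=10^{-2}$. A \emph{wall} with slopes $p_\pm>0$ and threshold $E>0$ is an interval $w=(x_-,x_+)$ of length $\frac1{2p_-}+\frac1{2p_+}+E$. \emph{Stage $0$} consists of four consecutive intervals:
\begin{itemize}
\item a closed interval $G_0$ of length $1$;
\item a wall $V_0$ with $(p_-,p_+,E)=(\kappa k,k,2k)$;
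\item a closed interval $B_0$ of length $b$;
\item a wall $W_0$ with $(p_-,p_+,E)=(k,k,k)$.
\end{itemize}
Let $X$ be their total length, and place them so that they fill $[X,2X)$. Stage $j\in\Z$, made of $G_j,V_j,B_j,W_j$, is the image of stage $0$ under $x\mapsto2^jx$, with slopes $2^{-j}p_\pm$ and thresholds $2^jE$. The $G_j$ and $B_j$ are called \emph{nodes}. Every wall satisfies $p_\pm E\le1/50$.

For a wall $w$ and numbers $\theta_\pm\ge0$, set $\sigma_w=p_-\theta_-+p_+\theta_+$ and
\[
\ell_-=1-p_-(x-x_-)+p_-^2\theta_-,\qquad\ell_+=1-p_+(x_+-x)+p_+^2\theta_+,\qquad\ell=\max(\ell_-,\ell_+).
\]
If $\sigma_w\le2E$, the two lines cross inside $w$ and
\begin{equation}\label{eq:bottom}
\min_w\ell=\frac12+\frac{p_-p_+}{p_-+p_+}(\sigma_w-E).
\end{equation}
Let $\varphi_0=1$ on the nodes, and let $\varphi_0=\ell$, with $\theta_\pm=0$, on the walls. Then $2/5\le\varphi_0\le1$. For $m\in\Z\cup\{-\infty\}$ we define $u^{0,m}:(0,\infty)\to Q$ by
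\[
\nu=\Lambda^{\varphi_0},\qquad\mu=\mu^{0,m}:=\begin{cases}1&\text{on }B_j\text{ for }j\ge m,\\ \delta&\text{elsewhere.}\end{cases}
\]
The initial condition of the theorem is $u^0=u^{0,-\infty}$.

\subsubsection{Step 3: Each stage inverts the previous one}

We use the time variable $\tau=Lt$. Let $\mathcal S_L(m)$ be the set of $Q$-valued weak solutions of $L\partial_\tau u=(A(u)u')'$ on $(0,5)\times(0,16X)$ with initial condition $u^{0,m}$ and no flux at $x=0$. Nothing is imposed at $x=16X$. For a node $N$, let $z_N(\tau)\in[\delta,1]$ be the mean of $\mu$ over $N$, and let $\theta_N(\tau)=\int_0^\tau z_N$. For a wall, $z_\pm$ and $\theta_\pm$ refer to its right and left neighbouring nodes.

\begin{lem}\label{lem:circuit}
Let $L\to\infty$ along a sequence, and let $u^L\in\mathcal S_L(m_L)$ with $m_L\le0$. Along a subsequence, $m_L\to m\in\Z\cup\{-\infty\}$ and each $\theta_N^L$ converges uniformly to a function $\theta_N$. Using these limits, call a wall of stage at most $2$ \emph{closed} at time $\tau$ if $\sigma_w(\tau)<E$, and \emph{open} if $\sigma_w(\tau)>E$. Call \emph{cluster} a maximal family of nodes joined by open walls. Then, for every node $N$ of stage at most $2$ and almost every $\tau$, the derivative $\frac d{d\tau}\theta_N$ is the mean of $\mu^{0,m}$ over the union of the nodes in the cluster of $N$.
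\end{lem}

The proof is given in Section~\ref{sec:circuit}. Explicitly,
\[
V_j\text{ is open}\iff\kappa\theta_{G_j}+\theta_{B_j}>2\cdot4^j,\qquad W_j\text{ is open}\iff\theta_{B_j}+\theta_{G_{j+1}}>4^j .
\]
In particular, $W_2$ is closed on $[0,5]$. We say that stage $j$ is \emph{on} if $\kappa\theta_{G_j}(4^j/2)\ge2\cdot4^j$, and \emph{off} if $\kappa\theta_{G_j}(4^j)\le4^j/2$. These two properties exclude each other.

\begin{lem}\label{lem:switch}
If $L$ is large enough, then for all $m\le0$ and all $u\in\mathcal S_L(m)$:
\begin{itemize}
\item[(i)] if stage $0$ is off, then stage $1$ is on;
\item[(ii)] if stage $0$ is on, then stage $1$ is off;
\item[(iii)] if $m=0$, then stage $0$ is off.
\end{itemize}
\end{lem}

\begin{proof}
The hypotheses pass to the limit in Lemma~\ref{lem:circuit}. Arguing by contradiction, it suffices to prove the conclusions, with strict inequalities, for the limit functions. Note that the mean of $\mu^{0,m}$ over a cluster containing some $G_i$ is at most $\delta+2b$. Indeed, if $i$ is the largest such index, the $B_j$ in the cluster have total length at most $2b|G_i|$.

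(i) For $\tau\le1$ we have $\kappa\theta_{G_0}+\theta_{B_0}\le3/2$, so $V_0$ is closed. As long as $W_0$ is closed too, $\theta_{B_0}=\tau$. Hence $W_0$ opens before time $1$. For $1<\tau<2$ the wall $W_1$ is closed, so the cluster of $G_1$ contains $B_0$ and has total length at most $4(1+b)\le8$. Thus $\kappa\theta_{G_1}(2)\ge\kappa b/8>8$.

(ii) The wall $V_0$ is open from time $1/2$ on. Hence $\theta_{B_0}(4)+\theta_{G_1}(4)\le\frac12+8(\delta+2b)<1$, and $W_0$ is closed on $[0,4]$. As long as $V_1$ is closed too, $\theta_{G_1}=\delta\tau$ and $\kappa\theta_{G_1}+\theta_{B_1}\le1.1\,\tau$. So $V_1$ stays closed on $[0,4]$, and $\kappa\theta_{G_1}(4)=0.4<2$.

(iii) As long as $V_0$ is closed, $\theta_{G_0}=\delta\tau$ and $\kappa\theta_{G_0}+\theta_{B_0}\le1.1\,\tau$. So $V_0$ stays closed on $[0,1]$, and $\kappa\theta_{G_0}(1)=0.1<1/2$.
\end{proof}

We can now conclude. Fix $L$ as in Lemma~\ref{lem:switch}, and fix $j_1$ with $16X\,2^{j_1}\le e_0$. For $m\le j_1$, let $u^m$ be a weak solution of~\eqref{eq:P} with initial condition $u^{0,m}$. By Step~1, for $j\le j_1$ the function $u^m(4^j\tau/L,2^jx)$ belongs to $\mathcal S_L(m-j)$, and this rescaling turns stage $j$ into stage $0$. By induction on $j\in[m,j_1]$, stage $j$ of $u^m$ is off if $j-m$ is even, and on if $j-m$ is odd.

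Let $m\to-\infty$ along even integers, and then along odd integers. In both cases $u^{0,m}\to u^0$ in $L^2$, so Theorem~\ref{th:comp} gives two weak solutions with initial condition $u^0$. Being on and being off are preserved under $L^2$ convergence. For each $j\le j_1$, stage $j$ is therefore on for one solution and off for the other, and the two solutions differ on $(0,4^j/L)\times G_j$. This proves Theorem~\ref{th:three}.

\subsubsection{Proof of Lemma~\ref{lem:circuit}}\label{sec:circuit}

The functions $\theta_N^L$ are $1$-Lipschitz, so the subsequence exists by a diagonal argument. We omit the index $L$ on $\mu,\nu,S,\Pi$ and put $\varphi^L=L^{-1}\log\nu\in[2/5,1]$. Constants may depend on the wall or interval under consideration, but not on $L$. Double integrals are taken with respect to $dx\,d\tau$.

\medskip\noindent\emph{(a) A gradient bound.}
The function $\tilde\varphi^L=H_1/L$ satisfies $|\tilde\varphi^L-\varphi^L|\le1/L$, and~\eqref{eq:H1} becomes
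\begin{equation}\label{eq:HJ}
\partial_\tau\tilde\varphi^L=\mu\Big(1-\frac\mu\nu\Big)|(\varphi^L)'|^2+\frac1L\big(g\,(\varphi^L)'\big)'+\frac{\mu''}{2L^2}.
\end{equation}
Testing with the square of a cut-off function and using $\mu\ge\delta$ gives
\begin{equation}\label{eq:grad}
\int_0^5\!\!\int_I|(\varphi^L)'|^2\le C_I\qquad\text{for every }I\Subset(0,16X).
\end{equation}

\medskip\noindent\emph{(b) Upper barriers.}
Let $w$ be a wall, let $\tilde w$ be $w$ together with a piece of each neighbouring node, and let $\tau_1\le5$. Let $\psi=\psi^L$ be a maximum of finitely many functions which are Lipschitz in $\tau$ and affine in $x$, with fixed slopes. Assume that, for $\tau\le\tau_1$,
\begin{itemize}
\item $\psi(0,\cdot)\ge\varphi_0$ on $\tilde w$, and $\psi\ge1$ on $\tilde w\setminus w$;
\item $\mu\psi'^2-\partial_\tau\psi\le\omega^L(\tau)$ on $\tilde w$, where $\omega^L\ge0$ and $\int_0^{\tau_1}\omega^L\to0$;
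\item $\psi\le\frac12-2c$ on an open interval $\tilde I\subset w$, for some $c>0$.
\end{itemize}
We claim that
\begin{equation}\label{eq:thin}
\int_0^{\tau_1}\!\!\int_I\nu^2\le CL\Lambda^{1-2c}\qquad\text{for }I\Subset\tilde I .
\end{equation}
Let $\chi$ be a cut-off function equal to $1$ on $w$ and supported in $\tilde w$, and let $Y=\int\chi S\Lambda^{-\psi}$. We use $L\partial_\tau S=\Pi''$, the convexity of $\psi$ in $x$, and $\Pi\le\mu S$. This gives
\[
\frac{dY}{d\tau}\le L\int\chi S\Lambda^{-\psi}(\mu\psi'^2-\partial_\tau\psi)+C\int_{\tilde w\setminus w}\Pi\Lambda^{-\psi}\le L\omega^LY+C .
\]
Since $Y(0)\le C$, we obtain $Y\le\Lambda^{o(1)}$. Hence $\int_{\tilde I}S\le\Lambda^{1/2-c}$ for all $\tau\le\tau_1$ and large $L$.

We upgrade this by a local form of the duality estimate of~\cite{PS}. Now let $\chi$ be supported in $\tilde I$ and equal to $1$ on $I$, and put $\Upsilon(x)=\int|x-y|(\chi S)(y)\,dy$. Then $\Upsilon''=2\chi S$ and $|\Upsilon|+|\Upsilon'|\le C\int_{\tilde I}S$ on $\tilde I$, so that
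\[
L\frac d{d\tau}\int\chi S\Upsilon=2\int\Pi(\chi\Upsilon)''=4\int\chi^2\Pi S+O\Big(\big(\textstyle\int_{\tilde I}S\big)^2\Big).
\]
Integrating in time and using $\Pi S\ge\delta\nu^2$ proves~\eqref{eq:thin}.

\medskip\noindent\emph{(c) A bound on $\mu'$.}
Apply (b) to $W_2$ with $\tau_1=5$, taking for $\psi$ the function $\ell$ with $\theta_\pm=\tau$. Since $\mu\le1$, we can take $\omega^L=0$. By~\eqref{eq:bottom}, estimate~\eqref{eq:thin} holds on some interval $I_*\subset W_2$. Let $x_*$ be its midpoint and $\Omega=(0,x_*)$. Test~\eqref{eq:H2} with $\chi^2$, where $\chi=1$ on $\Omega$ and $\chi=0$ to the right of $I_*$. We have $0\le H_2\le\Lambda$, and the flux in~\eqref{eq:H2} is bounded by $\nu^2|\mu'|+L\nu|(\varphi^L)'|$. Young's inequality, \eqref{eq:grad} and~\eqref{eq:thin} give
\begin{equation}\label{eq:mu}
\int_0^5\!\!\int_\Omega\nu^2\mu'^2\le CL\Lambda+C\int_0^5\!\!\int_{I_*}\big(\nu^2+L^2|(\varphi^L)'|^2\big)\le CL\Lambda .
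\end{equation}

\medskip\noindent\emph{(d) The limit $\varphi$.}
By~\eqref{eq:grad}, \eqref{eq:mu} and $\nu\ge\Lambda^{2/5}$, the sequence $\tilde\varphi^L$ is bounded in $L^2(0,5;H^1_{\rm loc}(\Omega))$. By~\eqref{eq:HJ}, its time derivative is bounded in $L^1(0,5;H^{-2}_{\rm loc}(\Omega))$. It is thus relatively compact in $L^2(0,5;C_{\rm loc}(\Omega))$~\cite{Simon}. After extraction, there is a set $\cT\subset[0,5]$ of full measure, containing $0$, such that $\varphi^L(\tau)\to\varphi(\tau)$ locally uniformly in $\Omega$ for $\tau\in\cT$. By~\eqref{eq:mu} we may also assume that $\|\nu\mu'(\tau)\|_{L^2(\Omega)}=o(L\Lambda^{1/2})$ for $0<\tau\in\cT$. For these times,
\begin{equation}\label{eq:osc}
\operatorname*{osc}_I\mu(\tau)\to0\quad\text{for every compact interval }I\subset\{\varphi(\tau)>1/2\}.
\end{equation}

Let $\tau_1<\tau_2$ belong to $\cT$, and let $\gamma^L$ be uniformly Lipschitz paths which converge uniformly to a path $\gamma$ in $\Omega$. Test~\eqref{eq:HJ} with $\rho_r(x-\gamma^L(\tau))$, where $\rho_r$ is a mollifier of radius $r$. The last two terms of~\eqref{eq:HJ} and the correction $\mu/\nu$ vanish in the limit, by~\eqref{eq:grad}. Since $\mu q^2+\dot\gamma q\ge-\dot\gamma^2/(4\mu)$ for all $q$, we find
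\begin{equation}\label{eq:path}
\varphi(\tau_2,\gamma(\tau_2))\ge\varphi(\tau_1,\gamma(\tau_1))-\limsup_{r\to0}\limsup_{L\to\infty}\int_{\tau_1}^{\tau_2}\!\!\int\rho_r(x-\gamma^L)\frac{|\dot\gamma^L|^2}{4\mu}.
\end{equation}
Straight paths give
\begin{equation}\label{eq:crude}
\varphi(\tau_2,x)\ge\varphi(\tau_1,y)-\frac{|x-y|^2}{4\delta(\tau_2-\tau_1)} .
\end{equation}
In particular, $\varphi$ is non-decreasing in time, $\varphi\ge\varphi_0$, and $\varphi=1$ on the nodes.

\medskip\noindent\emph{(e) Lower bounds.}
Let $w$ be a wall to the left of $W_2$, and let $\ell_\pm(\tau,x)$ be built from the limits $\theta_\pm(\tau)$. In this paragraph we consider only $x\in\overline w$ and times $\tau\in\cT$ with $\sigma_w(\tau)\le2E$. We claim that
\begin{equation}\label{eq:lower}
\ell_\pm(\tau,x)>1/2\ \Longrightarrow\ \varphi(\tau,x)>1/2 .
\end{equation}
By symmetry we treat $\ell_-$, and write $p=p_-$, $\theta=\theta_-$. We have $p^2\theta\le1/25$ and $\ell_-(\tau,x_+)<1/2$. Let $s_*$ be the infimum of those $s\ge1/2$ for which $\ell_->s$ implies $\varphi>1/2$. Since $\varphi\ge\varphi_0\ge\ell_--1/25$, we have $s_*\le0.54$. Suppose that $s_*>1/2$.

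First let $s_*<\ell_-(\tau,x)\le0.9$. Put $y=x-2p\theta(\tau)$ and $\gamma^L=y+2p\theta^L$. Along the limit path, $\ell_-$ decreases from $\ell_-(0,y)=\ell_-(\tau,x)+p^2\theta(\tau)<1$ to $\ell_-(\tau,x)>s_*$. Hence $y\in w$. Moreover, for $r$ small and at each time of $\cT\cap[0,\tau]$, we have $\varphi>1/2$ on the interval from the left node up to $\gamma+2r$. By~\eqref{eq:osc} and dominated convergence, $\mu$ may be replaced by $z_-^L$ in~\eqref{eq:path}. As $\dot\gamma^L=2pz_-^L$, we obtain
\[
\varphi(\tau,x)\ge\varphi_0(y)-p^2\theta(\tau)\ge\ell_-(\tau,x).
\]

Next let $s_*-\eps<\ell_-(\tau,x)\le s_*$, with $\eps$ small. If $\tau\le2\eps$, then $\varphi\ge\varphi_0\ge s_*-C\eps$ at this point. Otherwise, choose $\tau_1\in\cT\cap[\tau-2\eps,\tau-\eps]$ and $y$ with $\ell_-(\tau_1,y)=s_*+\eps$. Then $|x-y|\le C\eps$, so the previous case and~\eqref{eq:crude} again give $\varphi(\tau,x)\ge s_*-C\eps$. For $\eps$ small this exceeds $1/2$, which contradicts the definition of $s_*$. This proves~\eqref{eq:lower}.

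\medskip\noindent\emph{(f) Open and closed walls.}
The function $\sigma_w$ is continuous and strictly increasing. By~\eqref{eq:bottom} and~\eqref{eq:lower}, $\varphi>1/2$ on $\overline w$ when $E<\sigma_w\le2E$. By monotonicity this remains true afterwards. So~\eqref{eq:osc} gives
\begin{equation}\label{eq:open}
z_+^L(\tau)-z_-^L(\tau)\to0\quad\text{for almost every $\tau$ at which $w$ is open.}
\end{equation}

Now let $w\ne W_2$ be closed at time $\tau_1$. Build $\ell_\pm^L$ and $\ell^L$ from $\theta_\pm^L$, and set
\[
\psi=\max\big(\ell^L,\ \tfrac12+\eps+\delta(\ell^L-\tfrac12-\eps)\big).
\]
Where $\ell^L<\frac12+\eps$, we have $\mu\psi'^2-\partial_\tau\psi=\delta p_\pm^2(\delta\mu-z_\pm^L)\le0$. Elsewhere this quantity equals $p_\pm^2(\mu-z_\pm^L)$, at a point where $\ell_\pm^L\ge\frac12+\eps$. By~\eqref{eq:lower} and~\eqref{eq:osc}, its supremum over such points tends to $0$ for almost every $\tau\le\tau_1$, and it is bounded. Finally $\min_w\ell(\tau_1)<1/2$ by~\eqref{eq:bottom}. For $\eps$ small, the third condition of (b) therefore holds near the minimum point.

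Thus every wall closed at time $\tau_1$ contains an interval $I\subset\Omega$ on which~\eqref{eq:thin} holds; for $W_2$, take the left half of $I_*$. Together with~\eqref{eq:grad} and~\eqref{eq:mu}, this yields
\begin{equation}\label{eq:closed}
\int_0^{\tau_1}\!\!\int_I|\nu^2\mu'+\mu^2\nu'|\le C(L\Lambda^{1-2c})^{1/2}\big((L\Lambda)^{1/2}+L\big)=o(\Lambda).
\end{equation}

\medskip\noindent\emph{(g) Conclusion.}
At time $0$, the function $\nu/\Lambda$ converges to the indicator function of the union of the nodes. Since $L\partial_\tau S=\Pi''$ and $\Pi\le\Lambda$, it has the same weak limit at every time. The convergence is strong in $L^1$, because $0\le\nu/\Lambda\le1$.

Fix a time $\tau\in\cT$ at which no wall is exactly at its threshold, and a cluster $\mathcal C$. It is bounded on the right by a closed wall. On the left it is bounded by a closed wall or extends to $x=0$. Test the equation for $\Pi$ with a function equal to $1$ on $\mathcal C$ and varying only in the intervals $I$ of these walls. By~\eqref{eq:closed},
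\[
\sum_{N\in\mathcal C}|N|\,z_N^L(\tau)\longrightarrow\sum_{N\in\mathcal C}\int_N\mu^{0,m}.
\]
By~\eqref{eq:open} and the summability of the lengths, each $z_N^L(\tau)$ converges to the asserted mean. Dominated convergence in time completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:four}}\label{sec:four}

A \emph{profile} with \emph{end states} $u_\pm\in\bD$ is a function $U:\R\to\bD$ such that $U'\in L^2(\R)$, $U-u_\pm\in L^2(\R_\pm)$ and
\begin{equation}\label{eq:profile}
F'+\tfrac12\xi U'=0,\qquad F=A(U)U'.
\end{equation}
By Lemma~\ref{lem:h}, $A(U)$ is invertible on tangent vectors, so profiles are smooth. The function $U(x/\sqrt t)$ solves~\eqref{eq:sys}.

\subsubsection{Step 1: Existence of profiles}

It will be useful to let the end states depend on the profile. We endow $C(\R;\bD)$ with locally uniform convergence.

\begin{lem}\label{lem:profiles}
(i) Every profile satisfies $|U-u_\pm|+|U'|\le C\exp(-c\xi^2)$ for $\pm\xi\ge0$, with constants which are locally uniform in $K$. In particular, profiles whose coefficients stay in a compact set of positive coefficients form a compact set for uniform convergence.

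(ii) For every continuous map $\Gamma:C(\R;\bD)\to\bD\times\bD$ there is a profile $U$ with end states $\Gamma(U)$.
\end{lem}

\begin{proof}
(i) Let $\cG=(Dh(U)-Dh(u_+))\cdot F+\frac\xi2h(U|u_+)$. By~\eqref{eq:profile} and Lemma~\ref{lem:h}, $\cG'\ge c|U'|^2$. Since $\cG/\xi$ is integrable at $+\infty$, we have $\cG(+\infty)=0$. Integrating~\eqref{eq:profile} gives $|F(\xi)-F(0)|\le C|\xi|$. Hence $c|F(0)|^2-C\le\cG(1)-\cG(0)\le C(1+|F(0)|)$, which bounds $F(0)$. For $\xi\ge1$, Young's inequality gives $0\le-\cG\le C|U'|^2/\xi\le C\cG'/\xi$. So $\cG$, and with it $\int_\xi^\infty|U'|^2$, has Gaussian decay. The pointwise bounds follow from $|F'|\le C|\xi||F|$. The negative half-line is treated in the same way.

(ii) By (i) and approximation, we may assume that $\Gamma$ takes its values in a compact subset of $\cD\times\cD$. Let $R>1$. Given $w\in C([-R,R];\R^n)$, let $U=(Dh_0)^{-1}(w)$, extended by constants. Let $\bar u$ interpolate between the two states $\Gamma(U)$ by means of a fixed smooth function which is constant for $\pm\xi\ge1$, and let $\bar w=Dh_0(\bar u)$. Solve
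\[
-\big((M(U)+R^{-1})\tilde w'\big)'=\tfrac12\xi U',\qquad\tilde w(\pm R)=\bar w(\pm R).
\]
The right-hand side is bounded in $H^{-1}(-R,R)$ uniformly in $w$. So $w\mapsto\tilde w$ is continuous with relatively compact range, and it has a fixed point by Schauder's theorem. Test the equation with $w-\bar w$, and use $(w-\bar w)\cdot U'=h_0(U|\bar u)'+\bar w'\cdot(U-\bar u)$. We get
\[
\int_{-R}^R\big(|U'|^2+R^{-1}|w'|^2+h_0(U|\bar u)\big)\le C,
\]
uniformly in $R$. A locally uniform limit as $R\to\infty$ is the required profile.
\end{proof}

\subsubsection{Step 2: From profiles to weak solutions}

Let $U$ be a profile with end states $u_\pm$. For $0<s\le1$, put $\bar u=U((x-x_0)/\sqrt{t+s})$. Let $u$ be a weak solution of~\eqref{eq:P} with initial condition $\bar u(0,\cdot)$, and let $d=u-\bar u$. For $\chi\in C_c^\infty(0,e_0)$, the relative entropy $\mathcal E_\chi=\int\chi^2h(u|\bar u)$ satisfies
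\[
\frac{d\mathcal E_\chi}{dt}=-\int\big(\chi^2(Dh(u)-Dh(\bar u))\big)'\cdot\big(A(u)u'-A(\bar u)\bar u'\big)-\int(\chi^2r)'\cdot A(\bar u)\bar u',
\]
where $r=Dh(u)-Dh(\bar u)-D^2h(\bar u)d$. Up to errors $O(|d||\bar u'|)$, we have $(Dh(u)-Dh(\bar u))'=D^2h(u)d'$ and $A(u)u'-A(\bar u)\bar u'=A(u)d'$. Also $r=O(|d|^2)$ and $r'=O(|d||d'|+|d|^2|\bar u'|)$. Lemma~\ref{lem:h} and Young's inequality give
\[
\frac{d\mathcal E_\chi}{dt}\le C\int(\chi^2|\bar u'|^2+\chi'^2)|d|^2,\qquad\mathcal E_\chi(0)=0 .
\]
Away from $x_0$, the function $\bar u'$ is bounded uniformly in $s$ and $t$. Iterating over nested cut-off functions shows that $\int_I|d|^2\le C_{I,N}t^N$ for $t\le1$, for every $N$ and every $I\Subset(0,e_0)\setminus\{x_0\}$. Now take $\chi=1$ near $x_0$. Then $\frac d{dt}\mathcal E_\chi\le C_0\mathcal E_\chi/(t+s)+C_Nt^N$, with $C_0$ independent of $N$. Choosing $N>C_0$ gives $\mathcal E_\chi\le Ct^{N+1}$, uniformly in $s$.

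Let $s\to0$. By Theorem~\ref{th:comp} we obtain a weak solution with the step initial condition such that
\[
\int\chi^2\big|u-U((x-x_0)/\sqrt t)\big|^2\le Ct .
\]
For two different profiles with the same end states, the corresponding squared distance is at least $c\sqrt t$ for small $t$. They therefore yield weak solutions which differ on every $(0,T)$. It remains to find two such profiles.

\subsubsection{Step 3: Two profiles with the same end states}

Let $D$ be large, let $\eps$ and $\eta$ be small, and define $Y$ by $\eps Y^2=128D^{3/2}$. We take
\[
K_{01}=\eta,\qquad K_{02}=K_{03}=\eps,\qquad K_{12}=1,\qquad K_{13}=D,\qquad K_{23}=1/\eta ,
\]
and $K_{ij}=1$ if $\max(i,j)\ge4$. On the diagonal we choose $K_{00}=K_{11}=\eta$, $K_{22}=\eps$ and $K_{33}=D$. Consider the end states
\[
u_-(y)=(1-\eta y,\,0,\,\eta y,\,0,\dots,0),\qquad u_+(b)=(0,\,1-\eta b,\,0,\,\eta b,\,0,\dots,0).
\]
Species $0$ and $1$ form a nearly frozen background, and species $2$ and $3$ are present in traces. We write $U_2=\eta\alpha$, $U_3=\eta\beta$, $Z_2=\alpha/a_2$ and $Z_3=\beta/a_3$. By Lemma~\ref{lem:profiles}(i), there is $R_0$ such that every profile is within $\eta/2$ of its end states for $|\xi|\ge R_0$. The functionals
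\[
p(U)=DZ_3(0),\qquad N(U)=\max\Big(\frac1{2Y}\max_{|\xi|\le R_0}(\alpha+\beta),\ D^{-7/8}Z_2(0)\Big)
\]
are continuous on $C(\R;\bD)$. We shall see that the end states $(u_-(Y),u_+(b))$ lead to the approximate relation $b=\Psi(p)$, where
\[
\Psi(p)=p+128\,p\,(1+p)^{-3/2}.
\]
This function is not monotone: $\Psi(3)=51$ and $\Psi(15)=45$. Also $\Psi<65$ on $[0,15]$.

Choose $\rho\in(0,1)$ such that $\Psi>50$ on $[3,3+\rho]$ and $\Psi<46$ on $[15-\rho,15]$. Choose continuous non-increasing functions $g_1,g_2$ on $\R_+$ with
\begin{align*}
&g_1=48\text{ on }[0,3],\qquad g_1=0\text{ on }[3+\rho,\infty),\\
&g_2=70\text{ on }[0,15-\rho],\qquad g_2=48\text{ on }[15,60],\qquad g_2=0\text{ on }[61,\infty).
\end{align*}
Let $\chi:\R_+\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $i=1,2$, set
\[
\Gamma_i(U)=\big(u_-(\chi(N)Y),\ u_+(\chi(N)g_i(p))\big).
\]

\begin{lem}\label{lem:S}
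Let $D$ be large enough, then $\eps$ small enough, then $\eta$ small enough. Every profile $U$ with end states $\Gamma_i(U)$ satisfies $N<1$ and $|g_i(p)-\Psi(p)|<1$.
\end{lem}

We postpone the proof to Section~\ref{sec:S}. By the choice of $g_i$, the lemma places all these profiles in the open set $\mathcal O_i$, where
\[
\mathcal O_1=\{N<1,\ p<3\},\qquad\mathcal O_2=\{N<1,\ 15<p<60\}.
\]
These two sets are disjoint, and on $\mathcal O_i$ the map $\Gamma_i$ has the constant value $\gamma=(u_-(Y),u_+(48))$.

Let $\hat K$ be close to $K$, and let $\hat\gamma\in\bD\times\bD$ be close to $\gamma$. Let $\hat\Gamma_i$ be the projection of $\Gamma_i+\hat\gamma-\gamma$ onto $\bD\times\bD$. Lemma~\ref{lem:profiles}(ii) gives a profile $U^i$ for $\hat K$ with end states $\hat\Gamma_i(U^i)$. By Lemma~\ref{lem:profiles}(i), it belongs to $\mathcal O_i$ if the perturbation is small enough. So $U^1\ne U^2$, and both have the end states $\hat\gamma$. Restricting to $\hat\gamma\in\cD\times\cD$ and applying Step~2 proves Theorem~\ref{th:four}.

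\subsubsection{Proof of Lemma~\ref{lem:S}}\label{sec:S}

\noindent\emph{(a) Scalar estimates.}
Let $y\ge0$ be a multiple of one component of a profile. Let $a\in[a_*,a^*]$ be its coefficient in~\eqref{eq:flux}, with $a_*>0$, and let $z=y/a$ and $F=a^2z'$. Then $(F+\xi y/2)'=y/2$. If $y(+\infty)=0$, it follows that for $\xi\ge0$
\begin{equation}\label{eq:S1}
F=-\frac{\xi y}2-\frac12\int_\xi^\infty y,\qquad z'\le-\frac{\xi z}{2a^*},\qquad z\le z(0)\exp\Big(-\frac{\xi^2}{4a^*}\Big).
\end{equation}
The symmetric statement holds if $y(-\infty)=0$. If both end states vanish, the two expressions for $F(0)$ force $y\equiv0$.

If $y\le C_0$, then $|F(\xi)-F(0)|\le C|\xi|$. Since $z$ is bounded, this gives $|F(0)|\le C$. Assume in addition that $|a-a_\infty|\le C_0\exp(-c_0\xi^2)$ for $\xi\ge0$. Then $G=F+\frac\xi2(a-a_\infty)z$ solves
\[
G'=-\frac{\xi a_\infty}{2a^2}\,G+O\big((1+\xi^2)\exp(-c_0\xi^2)\big),
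\]
and therefore
\begin{equation}\label{eq:S2}
|F|+|y-y(+\infty)|\le C\exp(-c\xi^2)\qquad(\xi\ge0).
\end{equation}
These constants depend only on $a_*,a^*,C_0,c_0$.

\medskip\noindent\emph{(b) The limit $\eta\to0$.}
Fix $D$ and $\eps$, and consider profiles as in the lemma. By (a), the species $i\ge4$ are absent. If $N\ge2$, then (a) gives $\alpha=\beta=0$, which is absurd. If $p\ge70$, then $\beta=0$, which is absurd too. So $p<70$, $Z_2(0)<2D^{7/8}$, and $\alpha+\beta\le4Y$ on $\R$.

It follows that $a_0,a_1\in[\eta/2,C\eta]$ and $a_2,a_3\in[\eps,C]$. By~\eqref{eq:S1}, $U_0$ on $\R_+$ and $U_1$ on $\R_-$ are bounded by $C\exp(-c\xi^2/\eta)$. Likewise $\alpha$ on $\R_+$ and $\beta$ on $\R_-$ have uniform Gaussian bounds. Since
\[
a_2-\eps=(1-\eps)U_1+(1-\eps\eta)\beta,\qquad a_3-D=-(D-\eps)U_0+(1-D\eta)\alpha ,
\]
estimate~\eqref{eq:S2} applies uniformly to $\alpha$ on $\R_-$ and to $\beta$ on $\R_+$.

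Let $F_2,F_3$ be the fluxes of $\alpha,\beta$. The functions $Z_2$, $Z_3$, $F_2+\xi\alpha/2$ and $F_3+\xi\beta/2$ are locally Lipschitz, uniformly in $\eta$. They converge locally uniformly along a subsequence. Write $a_2=d_2+\beta$ and $a_3=d_3+\alpha$. Then $(d_2,d_3)=(1-U_1)(\eps,\eps)+U_1(1,D)+O(\eta)$, we have $1-Z_2Z_3\ge c$, and
\begin{equation}\label{eq:alg}
\alpha=\frac{Z_2(d_2+Z_3d_3)}{1-Z_2Z_3},\qquad\beta=\frac{Z_3(d_3+Z_2d_2)}{1-Z_2Z_3}.
\end{equation}
Hence $\alpha$ and $\beta$ converge uniformly outside any neighbourhood of $0$. Near $0$ they are asymptotically convex combinations of their one-sided limits. So $\limsup\sup(\alpha+\beta)$ is at most the supremum of the limit.

The limit solves the following problem, where $(d_2,d_3)=(\eps,\eps)$ on $\R_-$ and $(d_2,d_3)=(1,D)$ on $\R_+$:
\begin{equation}\label{eq:lim}
\begin{gathered}
F_2=(d_2+\beta)\alpha'-\alpha\beta',\qquad F_3=(d_3+\alpha)\beta'-\beta\alpha',\\
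F_2'=-\xi\alpha'/2,\qquad F_3'=-\xi\beta'/2\qquad(\xi\ne0),\\
Z_2=\frac\alpha{d_2+\beta},\quad Z_3=\frac\beta{d_3+\alpha},\quad F_2,\quad F_3\quad\text{are continuous at }0 .
\end{gathered}
\end{equation}
The pair $(\alpha,\beta)$ tends at a Gaussian rate to $(\hat Y,0)$ at $-\infty$ and to $(0,b)$ at $+\infty$. Here $\hat Y\le Y$ and $b\le70$. Moreover $p=DZ_3(0)\le70$ and $Z_2(0)\le2D^{7/8}$.

It suffices to prove the following for all such solutions, when $D$ is large and $\eps$ is small in terms of $D$:
\begin{equation}\label{eq:goal}
\alpha+\beta\le Y,\qquad Z_2(0)<D^{7/8},\qquad\text{and}\quad|b-\Psi(p)|<1\ \text{ if }\hat Y=Y .
\end{equation}
Indeed, the first two bounds give $N<1$ for small $\eta$, so that $\hat Y=Y$ and $b=g_i(p)$ in the limit. The lemma then follows by contradiction.

From now on $C$ is independent of $D$ and $\eps$. By~\eqref{eq:S1},
\[
m:=-F_2(0)=\frac12\int_0^\infty\alpha,\qquad J:=F_3(0)=\frac12\int_{-\infty}^0\beta .
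\]
On $\R_-$, the sum $s=\alpha+\beta$ solves $\eps s''+\xi s'/2=0$. Thus $s$ is monotone there, and
\begin{equation}\label{eq:I}
I:=m-J=-\eps s'(0^-)=\sqrt{\eps/\pi}\,\big(\hat Y-s(0^-)\big)\le I_0:=\sqrt{128/\pi}\;D^{3/4}.
\end{equation}

\medskip\noindent\emph{(c) The right half-line.}
By~\eqref{eq:S1}, $Z_2$ is non-increasing on $\R_+$, so $\alpha\le2D^{7/8}(1+\beta)$. By~\eqref{eq:alg}, $\beta(0^+)=p+o(1)\le71$, where $o(1)$ refers to $D\to\infty$.

A direct computation shows that $G=\beta-71-71\alpha/(D-72)$ solves $(aG'-Ga')'=-\xi G'/2$, with $a=D-71+\alpha+\beta>0$. We have $G(0^+)\le0$ and $G(+\infty)<0$. If $G>0$ on a maximal interval, then $aG'-Ga'+\xi G/2$ is strictly increasing on it, non-negative at its left end and non-positive at its right end. This is impossible, so $G\le0$. It follows that $\beta\le72$ and $\alpha\le CD^{7/8}$ on $\R_+$, and~\eqref{eq:S1} gives
\[
\alpha(0^+)+m+\int_0^\infty\xi\alpha\le CZ_2(0).
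\]
Conversely, $|Z_2'|\le m+\xi Z_2(0)/2$, so $\alpha\ge Z_2\ge\frac34Z_2(0)-m$ on $(0,1)$. Hence $Z_2(0)\le4m$.

The function $\varrho=\alpha+D\beta$ satisfies $\varrho'=F_2+F_3$, so that
\[
\varrho''+\frac\xi{2D}\varrho'=-\Big(1-\frac1D\Big)\frac\xi2\alpha',\qquad\varrho'(0)=J-m .
\]
We test this with $\psi(\xi)=\int_\xi^\infty\exp(\frac{\xi^2-r^2}{4D})\,dr$. This function satisfies $\psi(0)=\sqrt{\pi D}$ and $\psi'=\frac{\xi\psi}{2D}-1\in[-1,0]$, whence $|(\xi\psi)'-\psi(0)|\le2\xi$. We obtain
\[
Db-\varrho(0^+)-\sqrt{\pi D}\,(J-m)=\Big(1-\frac1D\Big)\sqrt{\pi D}\,m+O\Big(\int_0^\infty\xi\alpha\Big).
\]
Since $Z_2(0)\le2D^{7/8}$, this means that
\begin{equation}\label{eq:J1}
J=\sqrt{D/\pi}\,\big(b-p+o(1)\big).
\end{equation}
With~\eqref{eq:I}, we get $Z_2(0)\le4m\le CD^{3/4}$, which is the second bound in~\eqref{eq:goal}. Then $Z_2Z_3\le CD^{-1/4}$ at $0$, and~\eqref{eq:alg} gives $s(0^-)\le C\eps D^{3/4}$. Since $Y\to\infty$ as $\eps\to0$, the first bound follows.

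Assume from now on that $\hat Y=Y$. Then $I\to I_0$ as $\eps\to0$, so $m=I_0(1+o(1))$. We have $|\varrho'|\le CD^{7/8}(1+\xi)$, and hence $\beta-p\to0$ uniformly on bounded subsets of $\R_+$ as $D\to\infty$. The functions $Z_2/m$ and $(F_2+\xi\alpha/2)/m$ are bounded and locally Lipschitz, uniformly in $D$. Along a sequence with $p\to p_0$, any limit $y$ of $\alpha/m$ is integrable and solves $(1+p_0)y''+\xi y'/2=0$ with $(1+p_0)y'(0)=-1$. This forces $y(0)=\sqrt{\pi/(1+p_0)}$. Therefore
\begin{equation}\label{eq:Z2}
Z_2(0)=\sqrt\pi\,I_0\,(1+p)^{-3/2}(1+o(1)).
\end{equation}

\medskip\noindent\emph{(d) The left half-line.}
Here $D$ is fixed and $\eps\to0$. Let $a=\eps+s$ and $z=\beta/a\in[0,1]$, so that $F_3=a^2z'$. As a function of $|\xi|$, $a$ is increasing and concave, with slope $(I/\eps)\exp(-\xi^2/4\eps)$. Moreover $a(-1)\to\infty$, while $a(0^-)/\eps$ stays bounded.

By~\eqref{eq:S1}, $F_3\ge0$. So $z$ is non-decreasing, and $z(-1)\int_{-1}^0a\le2J$, which gives $z(-1)\le4J/a(-1)$. Next,
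\[
|F_3-J|=\frac12\Big||\xi|\beta-\int_\xi^0\beta\Big|\le\frac{|\xi|a}2,
\]
and $a\ge|\xi|a(-1)$ on $(-1,0)$ by concavity. Integrating $z'=F_3/a^2$ yields
\[
z(0^-)=J\int_{-1}^0a^{-2}+O\Big(\frac{1+J}{a(-1)}\Big).
\]
On $|\xi|\le\eps^{3/4}$ the slope of $a$ is asymptotic to $I/\eps$, and beyond this interval $a\ge c\,\eps^{-1/4}$. Hence $\frac{Ia(0^-)}\eps\int_{-1}^0a^{-2}\to1$, and $J-I_0\beta(0^-)/\eps\to0$. By~\eqref{eq:alg},
\[
\frac{\beta(0^-)}\eps=\frac{Z_3(1+Z_2)}{1-Z_2Z_3}\Big|_{\xi=0}.
\]
We insert $Z_3(0)=p/D$ and~\eqref{eq:Z2}. If $\eps$ is small enough in terms of $D$, we find
\[
J=\sqrt{D/\pi}\,\big(128\,p\,(1+p)^{-3/2}+o(1)\big)\qquad(D\to\infty).
\]
Comparison with~\eqref{eq:J1} gives $b=\Psi(p)+o(1)$, which completes the proof of~\eqref{eq:goal}. \qed

\section{Conclusion}

The PVD model of~\cite{BE} has a global weak solution for every measurable initial composition. Uniqueness for all coefficients and data holds with two species and with no larger number. From four species on, it can fail for a film made of two homogeneous layers, and this failure persists under small changes of the coefficients and of the two compositions. The optimization of the fluxes does not require uniqueness.

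In both examples the coefficients have very different sizes, which we have not quantified, and the initial condition is discontinuous. We do not know whether a single jump can produce non-uniqueness with three species. Nor do we know whether, for arbitrary positive coefficients, a solution which is initially smooth can later lose regularity and uniqueness.

\end{document}
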